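# Exact Schrödinger Invariance in Interacting Lattice Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice realization of the Schrödinger algebra due to Henkel and Schütz is extended from one particle to any number of interacting particles. For reversible lattice gases with finite-range interactions, in any dimension, the $N$-particle dynamics on a natural space of polynomially growing observables is shown to be exactly equivalent to free Brownian motion. The $2N$-point functions then satisfy Schrödinger Ward identities at all times and at finite lattice spacing. Pair reactions may be included, except in two dimensions. For the one-dimensional exclusion process the generators are found explicitly, and covariance together with conservation of probability determines the four-point function.

## 1. Introduction

A lattice model is usually expected to acquire space-time symmetries only in the scaling limit. For diffusive systems the relevant one is Schrödinger invariance [1, 2]. Apart from rotations, its Lie algebra has the generators $X_{0,\pm1}$, $Y^\alpha_{\pm1/2}$ ($\alpha=1,\dots,d$) and $M_0$, with

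$$[X_n,X_m]=(n-m)X_{n+m},\qquad [X_n,Y_m^\alpha]=\left(\tfrac n2-m\right)Y^\alpha_{n+m},\qquad [Y^\alpha_{1/2},Y^\beta_{-1/2}]=\delta^{\alpha\beta}M_0 .\tag{1.1}$$

Henkel and Schütz [3] showed that (1.1) can be realized exactly on the one-dimensional lattice, by replacing $\partial_r$ and $r$ with

$$P=2\sinh(\partial_r/2),\qquad X=\frac1{\cosh(\partial_r/2)}\,r .\tag{1.2}$$

Covariance then forces the two-point function to be proportional to $t^{1/2-x}e^{-t}I_r(t)$, where $x$ is a scaling dimension. They found this function in several models, among them the exclusion process, but in correlators which obey a closed one-body equation. They left the higher correlators open and suggested that an invariance of this kind might govern the four-point function of the exclusion process.

The substitution (1.2) is now understood as an instance of umbral calculus, which transfers the symmetries of linear differential equations to difference equations in any dimension [4, 5]. Quantum deformations of the Schrödinger and Galilei algebras provide non-additive composition rules for lattice momenta [6] and give the magnon bound states of the spin-$\frac12$ chain [7]. Recent applications of Schrödinger invariance to interacting models, such as the voter model [8], use the continuum generators (see [9] for a review). We are not aware of an exact realization of (1.1) for general interacting particles on a lattice.

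Here we construct one, for every particle number and without assuming integrability. The realization (1.2) is the case of one particle with nearest-neighbour hopping in $d=1$. Section 2 gives the generators and the Ward identities, section 3 contains the construction, and section 4 treats specific models.

## 2. Many-body realization of the Schrödinger algebra

### 2.1 Additive generators

In [3] a generator acts on several fields as a sum of one-body operators. This prescription cannot be kept for interacting particles.

Let $F_c$ be a translation-invariant function of $j\ge3$ sites of $\mathbb Z$ which is summable when one site is held fixed. Its Fourier transform is a continuous density $\hat F_c$ on the hyperplanes $\sum k_i\in2\pi\mathbb Z$ within the cube $|k_i|<\pi$. Invariance under the sum of the operators $P$ means

$$\Big[\sum_{i=1}^j\sin(k_i/2)\Big]\hat F_c=0 .\tag{2.1}$$

The bracket is analytic. If it vanished identically on one of the hyperplanes, its gradient would be normal to it, so that $\cos(k_1/2)=\cos(k_2/2)$ there. This is impossible, since $k_1$ and $k_2$ vary independently. Hence $F_c=0$.

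Take for $F_c$ the difference between the two-particle transition probabilities with and without exclusion. It is summable, because distant particles are exponentially unlikely to meet within a given time. It is non-zero on doubly occupied sites. As the free part obeys the additive identity, the four-point function of the exclusion process violates it. The generators have to be modified.

### 2.2 The generators

Let $\Lambda\subset\mathbb R^d$ be a lattice. An isolated particle jumps by $b\in\Lambda$ with rate $w(b)=w(-b)$, where the support of $w$ is finite and generates $\Lambda$. We choose coordinates such that

$$\epsilon(k)=\sum_b w(b)\,(e^{k\cdot b}-1)=\tfrac12k^2+O(k^4).$$

The allowed configurations $\mathbf r=(r_1,\dots,r_N)$ form a set $\Omega\subset\Lambda^N\subset\mathbb R^\nu$, with $\nu=Nd$. The particles are identical, so *all functions on $\Omega$ are taken to be symmetric*. Observables evolve by $\partial_tu=Lu$, with

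$$(Lu)(\mathbf r)=\frac1{\mu(\mathbf r)}\Big\{\sum_{\mathbf r'}c(\mathbf r,\mathbf r')\,[u(\mathbf r')-u(\mathbf r)]-\kappa(\mathbf r)u(\mathbf r)\Big\}.\tag{2.2}$$

Here $\mu$ is the equilibrium weight, and $\kappa/\mu$ is the rate at which reactions remove the system from the $N$-particle sector.

Fix a length $\ell$ at least as large as the range of $w$. The collision set $\mathcal C\subset\Lambda^N$ consists of the points with $|r_i-r_j|\le\ell$ for some $i\ne j$. We assume the following.

- **(A1)** $\Omega,\mu,c,\kappa$ are invariant under relabelling and under the translations $T_b$ of the whole configuration.
- **(A2)** $c(\mathbf r,\mathbf r')=c(\mathbf r',\mathbf r)\ge0$ is bounded and of finite range, $\kappa\ge0$ is bounded, and $\mu$ is bounded above and away from zero.
- **(A3)** Every $\mathbf r\notin\mathcal C$ is allowed and has $\mu=1$, $\kappa=0$ and the jump rates of independent particles.
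- **(A4)** For each $\rho$ there is a $C_\rho$ such that allowed configurations at distance at most $\rho$ are connected, up to relabelling, by at most $C_\rho$ jumps with $c\ge1/C_\rho$.
- **(A5)** Either $\kappa\equiv0$ (a *conserving* gas), or $N\ge2$ and, for some $C$, every point of $\mathcal C$ lies within distance $C$ of a configuration with $\kappa\ge1/C$ (a *reacting* gas).

Our carrier space is

$$\mathcal V=\{u:\ u\text{ has polynomial growth and }L^ju=0\text{ for some }j\}.$$

These are the initial values of the polynomially growing solutions which are polynomial in $t$. For one particle, $\mathcal V$ will be the space of polynomials, on which the power series (1.2) terminate.

For a reacting gas in $d=1$, call a function $\psi$ on $\mathbb R^\nu$ *admissible* if it is antisymmetric in the particles, and put $\psi^\sharp=\psi\prod_{i<j}\operatorname{sgn}(r_j-r_i)$. In all other cases admissible means symmetric, and $\psi^\sharp=\psi$. Let $\mathcal P$ be the space of admissible polynomials, $\Delta$ the Laplacian on $\mathbb R^\nu$, and $D=\sum_i\partial_{r_i}$. With $B_R=\{\mathbf r\in\Omega:|\mathbf r|\le R\}$, we measure growth by

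$$\|u\|_R^2=R^{-\nu}\sum_{B_R}\mu\,u^2 .$$

Finally, choose a vector of power series $p(k)=k+O(k^2)$ with $p(k)^2=2\epsilon(k)$. One may write $2\epsilon=k\cdot A(k)k$ with a symmetric matrix $A(k)$, $A(0)=1$, and take $p=A^{1/2}k$. For nearest-neighbour hopping on $\mathbb Z^d$ one can take $p_\alpha=2\sinh(k_\alpha/2)$.

**Theorem.** *Assume (A1)–(A5), and let $d\neq2$ if the gas is reacting. Then translations act on $\mathcal V$ as $T_b=e^{b\cdot\mathcal D}$, with commuting, locally nilpotent operators $\mathcal D_\alpha$. With $P=p(\mathcal D)$, there is a linear bijection $U:\mathcal P\to\mathcal V$ such that*

$$LU=U\,\tfrac12\Delta,\qquad PU=UD,\tag{2.3}$$

$$\|Uh-h^\sharp\|_R=O(R^{\deg h-1/2})\qquad(R\to\infty).\tag{2.4}$$

*For $N\ge2$ this holds for every series $p(k)=k+O(k^2)$, including $p(k)=k$.*

The proof is given in section 3. Define

$$X=U\Big(\sum_ir_i\Big)U^{-1},\qquad Z=U\Big(\mathbf r\cdot\partial+\frac\nu2\Big)U^{-1},\qquad K=U\,\frac{\mathbf r^2}2\,U^{-1}.$$

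The generators of table 1 satisfy (1.1), since they are conjugate to the continuum ones. For $d\ge2$ the continuous rotations are carried over in the same way.

| generator | continuum | lattice gas |
|---|---|---|
| $X_{-1}$ | $-\partial_t$ | $-\partial_t$ |
| $X_0$ | $-t\partial_t-\frac12(\mathbf r\cdot\partial+\frac\nu2)$ | $-t\partial_t-\frac12Z$ |
| $X_1$ | $-t^2\partial_t-t(\mathbf r\cdot\partial+\frac\nu2)-\frac12\mathbf r^2$ | $-t^2\partial_t-tZ-K$ |
| $Y_{-1/2}$ | $-D$ | $-P$ |
| $Y_{1/2}$ | $-tD-\sum_ir_i$ | $-tP-X$ |
| $M_0$ | $-N$ | $-N$ |

*Table 1: The $N$-particle realizations of the Schrödinger algebra.*

From (2.3) we have

$$[L,P]=0,\qquad[L,X]=P,\qquad[L,Z]=2L,\qquad[L,K]=Z .\tag{2.5}$$

Thus $\mathcal S=\partial_t-L$ commutes with $X_{-1}$, $Y_{\pm1/2}$ and $M_0$, while $[\mathcal S,X_0]=-\mathcal S$ and $[\mathcal S,X_1]=-2t\mathcal S$. Every generator maps $\mathcal V$-valued solutions of the interacting lattice equation to solutions. By (2.4), the generators agree with the continuum ones at large distances.

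For nearest-neighbour hopping, $P$ is the symmetric difference operator of (1.2), now applied to the configuration as a whole. Invariance under $Y_{-1/2}$ is therefore equivalent to ordinary lattice translation invariance, which removes the obstruction (2.1).

### 2.3 Correlation functions

Let $G_t(\mathbf r,\mathbf r')$ be the probability of passing from $\mathbf r$ to $\mathbf r'$ in time $t$ without a reaction. Up to combinatorial factors, this is the vacuum $2N$-point function of $N$ creation operators at time $0$ and $N$ annihilation operators at time $t$. Since $L$ is bounded on each polynomially weighted $\ell^\infty$ space, $G_t$ acts on $\mathcal V$ as the terminating series $e^{tL}$.

A two-time kernel $F(t_1,t_2)$ acting on $\mathcal V$ is covariant under a generator $-\xi(t)\partial_t-g(t)$ if

$$\big[\xi(t_1)\partial_{t_1}+\xi(t_2)\partial_{t_2}\big]F+g(t_1)F-Fg(t_2)=0 .$$

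Covariance under $X_{-1}$ makes $F$ a function of $t=t_1-t_2$. The remaining conditions reduce to

$$\begin{aligned}&[P,F]=0,&&t\,\partial_tF+\tfrac12[Z,F]=0,\\&FX=(X+tP)F,\qquad&&FK=(K+tZ+t^2\partial_t)F .\end{aligned}\tag{2.6}$$

By (2.5), conjugation with $e^{tL}$ sends $X$, $Z$, $K$ to $X+tP$, $Z+2tL$, $K+tZ+t^2L$. Hence $G_t$ satisfies all of (2.6). Since $Z$ is diagonalizable, we also obtain the finite scaling law $\lambda^ZG_{\lambda^2t}\lambda^{-Z}=G_t$ for every real $\lambda>0$.

To solve (2.6), split $\mathbf r$ into the centre of mass $\bar r$ and the orthogonal projection $s$ onto the subspace $\sum r_i=0$. Let $\mathcal N$ be the space of admissible harmonic polynomials in $s$. By the usual decomposition into harmonics, each $h\in\mathcal P$ is uniquely a finite sum

$$h=\sum_{\gamma,j}\bar r^{\gamma}\,|s|^{2j}\,q_{\gamma j},\qquad q_{\gamma j}\in\mathcal N,\tag{2.7}$$

where $\gamma$ is a multi-index.

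We call the functions $u=Uq$, $q\in\mathcal N$, *primary*. They are precisely the translation-invariant solutions of $Lu=0$ of polynomial growth, and they are conserved: $G_tu=u$. For $q$ homogeneous of degree $l$, the function $Uq$ has scaling dimension (eigenvalue of $Z$) equal to $Nd/2+l$. This multiplet structure is the one familiar from continuum theories [10].

As $\mathbf r^2=N\bar r^2+|s|^2$, the functions $X^\gamma K^ju$ with $u$ primary span $\mathcal V$. The second line of (2.6) now gives

$$F(t)\,X^\gamma K^ju=(X+tP)^\gamma\,(K+tZ+t^2\partial_t)^j\,F(t)u .\tag{2.8}$$

In summary, *the $2N$-point function is Schrödinger covariant, and its action on $\mathcal V$ is the only covariant one which conserves the primary functions*. For a conserving gas with $N=1$, or with $N=2$ and $d=1$, the only primaries are the constants. In these cases the extra condition is just conservation of probability.

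## 3. Construction of the realization

We first construct a map $W$ which intertwines $L$ with $\frac12\Delta$, and then correct it so that it respects translations. The first step adapts the compactness method of Avellaneda and Lin [11] and the induction on the degree used for Liouville theorems in homogenization [12, 13]. Those theorems do not cover excluded configurations or absorption, so we give the whole argument. Throughout, $R$ is large and constants $C$ do not depend on it.

### 3.1 Energy estimates

Put $(u,v)=\sum_\Omega\mu uv$. For finitely supported $\varphi$, let

$$\mathcal E(u,\varphi)=-(Lu,\varphi)=\tfrac12\sum_{\mathbf r,\mathbf r'}c\,[u(\mathbf r)-u(\mathbf r')][\varphi(\mathbf r)-\varphi(\mathbf r')]+\sum_{\mathbf r}\kappa\,u\varphi ,$$

and $\mathcal E(\varphi)=\mathcal E(\varphi,\varphi)$. The symbols $L_0$, $\mathcal E_0$ refer to independent particles on $\Lambda^N$. By (A3), every point of $\Lambda^N$ is within a bounded distance of $\Omega$. We extend $\varphi$ to a function $\bar\varphi$ on $\Lambda^N$ by averaging over the nearest allowed points.

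Write differences of $\varphi$ as sums along the paths of (A4). Each bond is used a bounded number of times, so the Cauchy–Schwarz inequality gives

$$\mathcal E_0(\bar\varphi)\le C\mathcal E(\varphi),\qquad\sum_\Omega(T_b\varphi-\varphi)^2\le C_b\,\mathcal E(\varphi).\tag{3.1}$$

For a reacting gas, the same argument with (A5) gives

$$\sum_{\mathcal C\cap\Omega}\varphi^2\le C\mathcal E(\varphi).\tag{3.2}$$

If $\varphi$ is supported in $B_R$, the Poincaré inequality for $\mathcal E_0$ yields

$$\sum\bar\varphi^2\le CR^2\,\mathcal E(\varphi).\tag{3.3}$$

Source terms will be measured by

$$[f]_R=R^{1-\nu/2}\sup_{\operatorname{supp}\varphi\subset B_R}\frac{|(f,\varphi)|}{\mathcal E(\varphi)^{1/2}} .$$

By (3.3), $[f]_R\le CR^2\|f\|_R$. Also by (3.3), there is a unique $u$ with $Lu=f$ in $B_R$ and $u=0$ outside. Pairing this equation with $u$ gives

$$\|u\|_R\le C[f]_R .\tag{3.4}$$

For any $u$ and any finitely supported $\chi$, expanding both sides shows that

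$$\mathcal E(\chi u)=-(Lu,\chi^2u)+\tfrac12\sum_{\mathbf r,\mathbf r'}c\;u(\mathbf r)u(\mathbf r')\,[\chi(\mathbf r)-\chi(\mathbf r')]^2 .\tag{3.5}$$

Let $\chi=\chi_R$ be a radial cut-off which equals $1$ up to radius $R/2$, vanishes beyond $3R/4$, and has gradient $O(1/R)$. The last sum is then at most $CR^{\nu-2}\|u\|_R^2$, and $\mathcal E(\chi^2u)\le C\mathcal E(\chi u)+CR^{\nu-2}\|u\|_R^2$. Therefore

$$R^{1-\nu/2}\,\mathcal E(\chi_Ru)^{1/2}\le C\big(\|u\|_R+[Lu]_R\big).\tag{3.6}$$

The interaction is controlled by the following estimate. Let $\psi$ be smooth and admissible, with derivatives of order $j=0,\dots,4$ bounded by $AR^{-j}$ on the ball of radius $2R$. Then

$$\big[L\psi^\sharp-\tfrac12(\Delta\psi)^\sharp\big]_R\le CAR^{-1/2}.\tag{3.7}$$

To prove this, call the function in brackets $f$. We must show that $|(f,\varphi)|\le CAR^{(\nu-3)/2}\mathcal E(\varphi)^{1/2}$ for $\varphi$ supported in $B_R$. Outside $\mathcal C$ we have $f=O(AR^{-4})$ by Taylor's formula; in $d=1$, note that a jump from such a point preserves the order of the particles. By (3.3) this part satisfies the bound. The set $\mathcal C$ has $O(R^{\nu-d})$ points in the ball, and there are three cases.

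*Reacting gas, $d\ge3$.* On $\mathcal C$ we have $f=O(A)$. By (3.2) the contribution is at most $CAR^{(\nu-d)/2}\mathcal E(\varphi)^{1/2}$.

*Reacting gas, $d=1$.* Here $\psi$ vanishes when two coordinates coincide, so $f=O(A/R)$ on $\mathcal C$. By (3.2) the contribution is at most $CAR^{-1}R^{(\nu-1)/2}\mathcal E(\varphi)^{1/2}$.

*Conserving gas.* The sums $(L\psi,\varphi)=-\mathcal E(\psi,\varphi)$ and $\sum\bar\varphi L_0\psi=-\mathcal E_0(\psi,\bar\varphi)$ differ only through $O(R^{\nu-1})$ bonds with an end in $\mathcal C$. Across each of them $\psi$ changes by $O(A/R)$, so by (3.1) the difference obeys the bound. Next compare $\sum\bar\varphi L_0\psi$ with $(\frac12\Delta\psi,\varphi)$. The terms outside $\mathcal C$ were treated above. Those in $\mathcal C$ are $O(AR^{-2})|\bar\varphi|$, and by (3.3) they sum to at most $CAR^{-2}R^{(\nu-1)/2}R\,\mathcal E(\varphi)^{1/2}$.

This proves (3.7). If $\psi$ is also supported in the ball of radius $R$, the same counting shows that $\mathcal E(\psi^\sharp)\le CA^2R^{\nu-2}$.

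### 3.2 Solutions of polynomial growth

We first need a compactness property. Suppose that

$$R_j\to\infty,\qquad\|u_j\|_{R_j}\le1,\qquad[Lu_j]_{R_j}\to0 ,\tag{3.8}$$

and regard the extensions $\bar u_j$ as step functions of $\xi=\mathbf r/R_j$. We claim that a subsequence converges in $L^2(|\xi|<\frac12)$ to $v^\sharp$, where $v$ is admissible and harmonic, with $L^2$ norm bounded by a fixed constant.

Convergence of a subsequence follows from (3.6), (3.1) and the discrete Rellich theorem. The limit is symmetric, so it has the form $v^\sharp$ with $v$ admissible. Let $\psi$ be an admissible test function with compact support in $|\xi|<\frac12$, and let $\psi_j=\psi(\cdot/R_j)$. Then

$$R_j^{2-\nu}\,|(u_j,L\psi_j^\sharp)|=R_j^{2-\nu}\,|(Lu_j,\psi^\sharp_j)|\le C[Lu_j]_{R_j}\to0 .$$

On the left we may replace $u_j$ by $\chi_{R_j}u_j$. By (3.6) and (3.7), replacing $L\psi_j^\sharp$ by $\frac12(\Delta\psi_j)^\sharp$ then causes an error $O(R_j^{-1/2})$. The volume fraction of $\mathcal C$ tends to zero, so $\int v\,\Delta\psi=0$. Since $v$ is admissible, this extends to all test functions. By Weyl's lemma $v$ is harmonic, which proves the claim.

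We now construct, by induction on the degree, a linear map $W$ on $\mathcal P$ with

$$LWh=W\tfrac12\Delta h,\qquad\|Wh-h^\sharp\|_R=O(R^{\deg h-1/2}).\tag{3.9}$$

Let $m\ge0$, put $\delta=m-\frac12$, and suppose that $W$ is defined in degrees below $m$. Let $\mathcal H$ be the image under $W$ of the harmonic polynomials of degree below $m$, so that $L\mathcal H=0$. For $m=0$ we have $\mathcal H=\{0\}$.

For linearly independent homogeneous $h_i$, (3.9) shows that the Gram matrix of the functions $R^{-\deg h_i}Wh_i$ in the norm $\|\cdot\|_R$ has a positive definite limit. Hence, for large $R$,

$$\Big\|\sum_ia_iWh_i\Big\|_R\asymp\sum_i|a_i|\,R^{\deg h_i}.\tag{3.10}$$

In particular, $\|g\|_{R'}\le C(R'/R)^{m-1}\|g\|_R$ for $g\in\mathcal H$ and $R'\ge R$.

Define the excess of a function $u$ by $e(R)=\min_{g\in\mathcal H}\|u-g\|_R$. We claim that there are constants $\theta\in(0,\frac14)$, $C$ and $R_0$ such that, for all $u$ and all $R\ge R_0$,

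$$e(\theta R)\le\tfrac12\theta^\delta e(R)+C[Lu]_R .\tag{3.11}$$

By the interior estimates for harmonic functions, any limit $v$ arising from (3.8) satisfies $|v-q|\le C\theta^m$ on $|\xi|\le\theta$, where $q=\sum_{i<m}q_i$ is its Taylor polynomial of degree below $m$. The homogeneous parts $q_i$ are harmonic and admissible. Let $C_1\theta^m$ be the resulting bound in our normalized $L^2$ norm, and fix $\theta$ so that $C_1\theta^m<\frac12\theta^\delta$.

If (3.11) fails for this $\theta$, there are $u_j$ and $R_j\to\infty$ with

$$e_j(\theta R_j)>\tfrac12\theta^\delta e_j(R_j)+j\,[Lu_j]_{R_j}.$$

Since $e_j(\theta R_j)\le\theta^{-\nu/2}e_j(R_j)$, we have $e_j(R_j)>0$. Subtract the minimizer and normalize, so that $\|u_j\|_{R_j}=e_j(R_j)=1$. Then (3.8) holds. The functions $\sum_iR_j^{-i}Wq_i\in\mathcal H$ converge after rescaling to $q^\sharp$. Along the convergent subsequence, therefore, $\limsup e_j(\theta R_j)\le C_1\theta^m<\frac12\theta^\delta$. This contradiction proves (3.11).

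Enlarge $R_0$ so that all the preceding estimates apply, and put $R_i=\theta^{-i}R_0$. Suppose that $[Lu]_{R_i}\le\Gamma R_i^\delta$ for $i\le J$. By (3.11), the numbers $a_i=R_i^{-\delta}e(R_i)$ satisfy $a_{i-1}\le\frac12a_i+C\Gamma$. Hence $a_i\le CM$, where $M=\Gamma+R_J^{-\delta}\|u\|_{R_J}$.

Let $g_i\in\mathcal H$ be the minimizer at radius $R_i$. Then $\|g_{i+1}-g_i\|_{R_i}\le CMR_i^\delta$, and for $j\le J$

$$\|g_j-g_0\|_{R_j}\le CM\sum_{i<j}(R_j/R_i)^{m-1}R_i^\delta\le CMR_j^\delta ,$$

because $\delta>m-1$. We conclude that

$$\|u-g_0\|_{R_j}\le C\big(\Gamma+R_J^{-\delta}\|u\|_{R_J}\big)R_j^\delta\qquad(0\le j\le J),\tag{3.12}$$

with $C$ independent of $J$. This has two consequences.

(a) *If $Lu=0$ and $\|u\|_R=o(R^\delta)$, then $u\in\mathcal H$.* Take $\Gamma=0$ and let $J\to\infty$, noting that $g_0$ does not depend on $J$.

(b) *If $[f]_R=O(R^\delta)$, then $Lv=f$ has a solution on $\Omega$ with $\|v\|_R=O(R^\delta)$.* Solve the Dirichlet problem in $B_{R_J}$ and subtract the corresponding $g_0$. By (3.4) and (3.12), the resulting functions are bounded by $CR_j^\delta$ in the norm $\|\cdot\|_{R_j}$, uniformly in $J\ge j$. A diagonal subsequence converges pointwise to the required $v$.

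Now let $h$ run through a basis of the homogeneous admissible polynomials of degree $m$, and put $f=W\frac12\Delta h-Lh^\sharp$. By (3.7) with $A=CR^m$ and by the induction hypothesis, $[f]_R=O(R^\delta)$. With $v$ from (b), define $Wh=h^\sharp+v$. Then (3.9) holds in degree $m$, which completes the induction.

Clearly $W\mathcal P\subset\mathcal V$. By (3.10), $W$ is injective and $\|Wh\|_R\asymp R^{\deg h}$.

To see that $W$ is onto, let $u\in\mathcal V$ and use induction on the power of $L$ which annihilates $u$. We may then assume that $Lu=Wh'$. The Laplacian maps $\mathcal P$ onto itself, so $h'=\frac12\Delta h$ for some $h\in\mathcal P$. The function $u-Wh$ is annihilated by $L$ and has polynomial growth. By (a), with $m$ large, it lies in $W\mathcal P$.

It follows that any linear map $U:\mathcal P\to\mathcal V$ obeying (2.4) is bijective, since $W^{-1}U$ is the identity plus a map which lowers the degree.

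### 3.3 Translations

The operators $T_b$ commute with $L$ and preserve $\mathcal V$. Let $h$ be homogeneous of degree $m$, and let $v=Wh-h^\sharp$. Both $\|v\|_R$ and $[Lv]_R$ are $O(R^{m-1/2})$. Applying (3.1) to $\chi_Rv$ and using (3.6), we get $\|(T_b-1)v\|_{R/4}=O(R^{m-3/2})$. Therefore

$$\big\|(T_b-1)Wh-W(b\cdot Dh)\big\|_R=O(R^{m-3/2}).$$

The function on the left lies in $\mathcal V$, so it is the image under $W$ of a polynomial of degree at most $m-2$.

Thus $T_b-1$ is locally nilpotent. The series $\log T_b$ terminates on each vector and is additive in $b$, so it equals $b\cdot\mathcal D$ for commuting operators $\mathcal D_\alpha$. The components of $D'=W^{-1}p(\mathcal D)W$ commute with each other and with $\Delta$, and $D'-D$ lowers the degree by at least two.

Let $N\ge2$ and put

$$Q=\tfrac12\Delta-\tfrac1{2N}D^2=\tfrac12\Delta_s,\qquad Q'=\tfrac12\Delta-\tfrac1{2N}D'^2 .$$

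Then $Q'-Q$ lowers the degree by at least three. Let $\pi h=q_{00}$ in the decomposition (2.7). We define two maps from $\mathcal P$ to finitely supported arrays with entries in $\mathcal N$:

$$\Theta h=\big(\pi D^\gamma Q^jh\big)_{\gamma,j},\qquad\Theta'h=\big(\pi D'^\gamma Q'^jh\big)_{\gamma,j}.$$

For $q\in\mathcal N$ homogeneous of degree $l$ and $j\ge1$,

$$\Delta_s\big(|s|^{2j}q\big)=2j\,\big[2j+2l-2+(N-1)d\big]\,|s|^{2j-2}q ,$$

and the coefficient is non-zero. Also $D=\partial_{\bar r}$. So $\Theta$ sends $\bar r^\gamma|s|^{2j}q$ to a non-zero multiple of the array whose only entry is $q$, at position $(\gamma,j)$. Hence $\Theta$ is bijective.

Assign to this array the degree $|\gamma|+2j+l$. Then $\Theta$ preserves the degree and $\Theta'-\Theta$ lowers it, so $\Theta'$ is bijective as well. The map $\Theta$ turns $D$ and $Q$ into shifts of the indices $\gamma$ and $j$, and $\Theta'$ turns $D'$ and $Q'$ into the same shifts. Consequently

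$$U=W\,\Theta'^{-1}\Theta$$

satisfies (2.3). It also satisfies (2.4), because $\Theta'^{-1}\Theta-1$ lowers the degree. The relation $p^2=2\epsilon$ has not been used.

For $N=1$ we omit $s$, $Q$ and $Q'$. The same argument gives $PU=UD$, and the first equation in (2.3) follows from $L=\epsilon(\mathcal D)=\frac12P^2$. This proves the theorem.

## 4. Exact many-particle correlations in lattice models

### 4.1 A single particle

Let $\Lambda=\mathbb Z$ and $w(\pm1)=\frac12$. Comparing powers of $y$ in

$$Ue^{yr}=\frac{e^{kr}}{\cosh(k/2)},\qquad y=2\sinh(k/2),$$

defines a map which obeys (2.3) and (2.4). Differentiation with respect to $y$ shows that $UrU^{-1}$ is the operator $X$ of (1.2). Moreover $Z=XP+\frac12$ and $K=\frac12X^2$. Table 1 thus reduces to the realization of [3] with $x=\frac12$, and (2.8) gives the moments of $e^{-t}I_r(t)$.

### 4.2 Symmetric exclusion

Here $\Omega$ consists of the configurations with distinct sites and $\mu=1$. Condition (A4) holds because nearby configurations differ by a bounded number of exchanges of site contents along bonds. The theorem therefore applies for all $N$, $d$ and $w$.

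It also covers stationary correlators at any density $\rho$. In the stirring representation [14], the occupation numbers at time $t$ are a random permutation of the initial ones. Products of $n_r-\rho$ over different sets of sites are orthogonal in the stationary state. Hence, for $\mathbf r,\mathbf r'\in\Omega$,

$$\Big\langle\prod_i\big(n_{r'_i}(t)-\rho\big)\prod_i\big(n_{r_i}(0)-\rho\big)\Big\rangle=[\rho(1-\rho)]^N\,G_t(\mathbf r,\mathbf r'),\tag{4.1}$$

where $G_t$ refers to unlabelled particles. These $2N$-point density correlators obey (2.6).

For nearest-neighbour hopping in $d=1$, the map $U$ can be written down using the Bethe ansatz [15]. Let $S_i$ shift $r_i$ by one step, and let $z_j=e^{k_j}$. On $r_1<\dots<r_N$ put

$$\Psi_k=\frac{\mathcal B\,\det(z_j^{r_i})}{N!\prod_{i<j}(z_j-z_i)},\qquad\mathcal B=\prod_{i<j}(1+S_iS_j-2S_i).\tag{4.2}$$

The function $(1+S_iS_{i+1}-2S_{i+1})\Psi_k$ is antisymmetric in $r_i,r_{i+1}$, so it vanishes at $r_i=r_{i+1}$. This is the condition for the forbidden jumps to drop out of the free equation. Thus $L\Psi_k=\sum_i(\cosh k_i-1)\Psi_k$.

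Near $k=0$, $\Psi_k$ is a symmetric power series in $k$. Its coefficients are polynomials on the ordered sector and belong to $\mathcal V$. We have

$$\frac{1+z_iz_j-2z_i}{z_j-z_i}=1+\frac{(z_i-1)(z_j-1)}{z_j-z_i},$$

so $\Psi_{\eta k}(\mathbf r/\eta)$ tends to the symmetrized exponential $\operatorname{Sym}e^{k\cdot\mathbf r}$ as $\eta\to0$. The coefficients of $\Psi_k$ therefore have the same leading terms as those of $\operatorname{Sym}e^{k\cdot\mathbf r}$.

For $N\ge2$, change the variables of the ring of symmetric power series by

$$\sum y_i=2\sinh\Big(\tfrac12\sum k_i\Big),\qquad\sum y_i^2=2\sum(\cosh k_i-1),\qquad\sum y_i^j=\sum k_i^j\quad(3\le j\le N).$$

This substitution is the identity to leading order, hence invertible. The formula

$$U\operatorname{Sym}e^{y\cdot\mathbf r}=\Psi_k\tag{4.3}$$

then defines a map satisfying (2.3) and (2.4). For example, $U(r_1r_2)=r_1r_2+\frac12|r_1-r_2|$ when $N=2$.

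In this model the action on $\mathcal V$ determines a kernel at every lattice point. Suppose that $f$ is supported on $r_1<\dots<r_N$, decays faster than any exponential, and is orthogonal to $\mathcal V$. Then $\sum_{\mathbf r}f\,\mathcal B\det(z_j^{r_i})$ is entire in $k$ and has zero Taylor series. Its Fourier coefficients vanish, which says that $\operatorname{Alt}\mathcal B^{T}f=0$, where $\operatorname{Alt}$ is the signed sum over permutations.

Use the norm $\|f\|=\sum\eta^{r_1+\dots+r_N}|f(\mathbf r)|$, in which each $S_i^T$ has norm $\eta$. The operator $\operatorname{Alt}$ has norm at most $N!$, and $\|\operatorname{Alt}f\|=N!\,\|f\|$ because of the support of $f$. Hence

$$\|f\|\le\|(\mathcal B^T-1)f\|\le\big[(1+\eta)^{N(N-1)}-1\big]\,\|f\| .$$

Taking $\eta$ small gives $f=0$.

The kernel $G_t(\mathbf r,\cdot)$ has the required decay, since the number of jumps is dominated by a Poisson variable. Combining this with section 2.3, we find that *the four-point function of the one-dimensional exclusion process is the only kernel with faster than exponential decay which is Schrödinger covariant and conserves probability*. This gives a precise form to the suggestion made in [3].

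### 4.3 Annihilating and coalescing particles

Let independent particles react at rate $\lambda>0$ for each pair on the same site, by $A+A\to\emptyset$ or $A+A\to A$. This is a reacting gas. For $d\ge3$ it has the same scaling dimensions as a conserving one.

For $d=1$, the lowest admissible polynomial is the Vandermonde determinant, of degree $N(N-1)/2$. The lowest scaling dimension is therefore $N^2/2$ for every $\lambda$, the value known for vicious walkers [16]. For two particles with $w(\pm1)=\frac12$, the only primary function, up to a factor, is $|r_1-r_2|+2/\lambda$.

The restriction $d\ne2$ cannot be removed. For a reacting gas with $N=d=2$, the theorem would provide a non-zero translation-invariant function $u=U1$ with $Lu=0$ and $\|u\|_R=O(1)$. As a function of $r=r_1-r_2$, it would satisfy $\sum_{|r|\le R}u^2=O(R^2)$.

The identity (3.5) also holds for the sums over configurations modulo translations. Apply it with $\chi(r)=\min\{1,(1-\log|r|/\log R)_+\}$. Summing over dyadic shells shows that its right-hand side is $O(1/\log R)$. Letting $R\to\infty$, we find that the energy of $u$ vanishes, so $u=0$ by (A4) and (A5). This agrees with the logarithmic corrections known to occur in two dimensions [17].

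### 4.4 Other stochastic models

The following conserving gases satisfy (A1)–(A4) in every dimension.

- Zero-range processes with departure rates $g(n)>0$ for $n\ge1$, normalized by $g(1)=1$. Here $\mu=\prod_r n_r!/[g(1)\cdots g(n_r)]$.
- Partial exclusion with at most $2S$ particles per site, equivalent to the spin-$S$ Heisenberg ferromagnet. Here $\mu=\prod_r\prod_{j=0}^{n_r-1}(1-j/2S)$.
- Kawasaki dynamics with Metropolis rates, for any bounded interaction of finite range and any positive temperature. Here $\mu$ is the Boltzmann weight.

Every $N$-particle sector of these models carries the realization of table 1, although no Bethe ansatz is available for them in general.

## 5. Conclusions

Exact Schrödinger invariance on the lattice is not confined to one-body equations. It holds in each $N$-particle sector of every lattice gas satisfying (A1)–(A5), apart from reacting gases in two dimensions, where the theorem fails. The Ward identities and the conserved primary functions determine the action of the two-time $2N$-point function on $\mathcal V$. For the one-dimensional exclusion process they determine the correlator itself.

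As with (1.2), the generators are not claimed to have finite range. They are also not unique: two choices of $U$ are related by an automorphism of $\mathcal V$ which commutes with the time evolution and with translations. We have not shown that $\mathcal V$ determines kernels pointwise in general models. Correlators at more than two times and driven interacting systems remain open.
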